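\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator*{\finelimsup}{fine\,lim\,sup}
\DeclareMathOperator*{\fineliminf}{fine\,lim\,inf}
\DeclareMathOperator*{\finelim}{fine\,lim}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eR}{\overline{\R}}
\newcommand{\Cp}{C_p}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Nfl}{N^{1,p}_{\textup{fine-loc}}}
\newcommand{\bdyp}{\partial_p}
\newcommand{\pSubset}{\mathrel{\overset{p}{\Subset}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
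\newcommand{\UU}{\mathcal{U}}
\newcommand{\UUt}{\widetilde{\mathcal{U}}}
\newcommand{\uP}{\overline{P}}
\newcommand{\uQ}{\overline{Q}}
\newcommand{\uR}{\overline{R}}
\newcommand{\uS}{\overline{S}}
\newcommand{\lQ}{\underline{Q}}

\title{A short proof that Perron solutions on finely open sets
coincide and are fine minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small
\textbf{Abstract.}
Bj\"orn, Bj\"orn and Latvala defined four upper Perron solutions for the
$p$-energy on a bounded finely open set, $1<p<\infty$. They proved that
for bounded boundary data, and for many unbounded ones, these solutions
agree quasieverywhere and are fine minimizers. We give a short proof of
this theorem. The convergence theory for fine superminimizers, on which the
original proof rests, is replaced by one truncation inequality. The argument
also shows that the four solutions agree quasieverywhere for arbitrary
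boundary data. The setting is a complete metric space with a doubling
measure and a $p$-Poincar\'e inequality.}

\section{Introduction}

This note concerns the nonlinear Dirichlet problem on finely open sets.
Let $1<p<\infty$ and let $X$ be a complete metric space with a doubling
measure and a $p$-Poincar\'e inequality, for instance $\R^n$. Let
$V\subset X$ be a bounded nonempty finely open set whose complement has
positive capacity. To a function $f$ on the fine boundary $\bdyp V$,
Bj\"orn--Bj\"orn--Latvala~\cite{BBLPerron} associated four upper Perron
solutions $\uP f$, $\uQ f$, $\uR f$ and $\uS f$. Each is an infimum of fine
superminimizers which majorize $f$ at the boundary. They differ in how the
superminimizers are regularized, and in whether the boundary inequality is
imposed everywhere or only quasieverywhere (q.e.), see
Definition~\ref{def-Perron}. The main theorem of~\cite{BBLPerron} reads as
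follows.

\begin{thm}\label{thm-main}
If $f:\bdyp V\to\R$ is bounded, then $\uP f$, $\uQ f$, $\uR f$ and $\uS f$
agree q.e.\ in $V$ and are fine minimizers in $V$.
\end{thm}

We prove it in the following general form, of which Theorem~\ref{thm-main}
is case~\ref{m-c} with $u\equiv0$.

\begin{thm}\label{thm-general}
For every $f:\bdyp V\to\eR:=[-\infty,\infty]$,
\begin{equation}\label{eq-equal}
 \uP f=\uQ f=\uR f=\uS f\quad\text{q.e.\ in }V,
\end{equation}
and these functions are finely continuous q.e.\ in $V$. They are fine
minimizers in $V$ in each of the following cases\/\textup{:}
\begin{enumerate}
\item\label{m-a} $\uQ f\in\Nfl(V)$\textup{;}
\item\label{m-b} $\uQ f-u$ is essentially bounded for some
$u\in\Np(V)$\textup{;}
\item\label{m-c} for some $u\in\Np(V)$ and $0\le M<\infty$,
\[
 \finelimsup_{V\ni y\to x}u(y)-M\le f(x)\le\fineliminf_{V\ni y\to x}u(y)+M
 \quad\text{for q.e.\ }x\in\bdyp V.
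\]
\end{enumerate}
\end{thm}

Conditions \ref{m-a}--\ref{m-c} are those of \cite[Theorem~7.1]{BBLPerron}.
The first assertion was obtained in \cite[Theorem~6.4]{BBLPerron} under the
assumption that the fine lsc-regularization of $\uQ f$ is $>-\infty$ q.e.
That assumption is thus superfluous.

The main difficulty is to pass to the limit in a decreasing sequence of fine
minimizers, since Harnack's convergence principle is not at hand.
In~\cite{BBLPerron} this step is imported from the companion
paper~\cite{BBLconv}, where it is deduced from a Caccioppoli inequality,
local-to-global principles and obstacle problems. Earlier convergence
results on $\R^n$ are due to Kilpel\"ainen--Mal\'y~\cite{KiMa}. We use none
of these results. Instead, we write the superminimizing property of $u$ as
\begin{equation}\label{eq-idea}
 \int g_{\min\{u,v\}}^p\,d\mu\le\int g_v^p\,d\mu
 \quad\text{whenever $v\le u$ at the boundary.}
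\end{equation}
The right-hand side does not contain $u$. So \eqref{eq-idea} passes to
pointwise limits by lower semicontinuity alone, without any prior energy
estimate. Three choices of $v$ then give the fine continuity of the limit,
its local Sobolev regularity and its minimizing property.

The fine continuity of the limit also shortens the proof
of~\eqref{eq-equal}. It allows us to take the infimum of the upper class in
the almost everywhere sense, by minimizing an integral, and to trap all four
solutions in a single chain of inequalities. This takes the place of the
quasi-Lindel\"of selection and the analysis of regularized Perron solutions
in \cite[Lemmas~3.6, 5.2, 6.5 and~6.6, and Proposition~5.3]{BBLPerron}.

Several ingredients are borrowed. Inequalities like \eqref{eq-idea} are
known to characterize excessive functions for Dirichlet forms, cf.\
Schmidt--Zimmermann~\cite[Proposition~3.11]{SZ} for the nonlinear case.
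The construction of the essential infimum is classical measure theory.
Three steps follow~\cite{BBLPerron}: replacing upper functions by Dirichlet
solutions on all of $V$, reducing \ref{m-c} to \ref{m-b} by comparison, and
removing exceptional boundary sets by means of obstacle problems. The last
device goes back to Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS2}. All these
steps are proved below. We quote only general properties of Newtonian
spaces and capacity, together with existence, uniqueness and comparison for
the obstacle problem.

The quoted material is collected in Sections~\ref{sect-prelim}
and~\ref{sect-obst}. Section~\ref{sect-limits} treats the truncation
inequality and decreasing limits. The two halves of
Theorem~\ref{thm-general} are proved in Sections~\ref{sect-Perron}
and~\ref{sect-min}.

\section{Notation and preliminaries}\label{sect-prelim}

\emph{From now on, $1<p<\infty$ and $X$ is a complete metric space with more
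than one point, carrying a doubling measure $\mu$ and supporting a
$p$-Poincar\'e inequality. The set $V\subset X$ is bounded, nonempty and
finely open, and $\Cp(X\setminus V)>0$.}

\medskip

The terminology is that of~\cite{BBLPerron} and
Bj\"orn--Bj\"orn~\cite{BBbook}. We denote the minimal $p$-weak upper
gradient of $u$ by $g_u$ and write
\[
 I_A(u)=\int_A g_u^p\,d\mu\quad\text{and}\quad u_\pm=\max\{\pm u,0\}.
\]
For measurable $W\subset X$, viewed as a metric space, the \emph{Newtonian
space} $\Np(W)$ consists of the everywhere defined functions with
$\|u\|_{\Np(W)}^p=\int_W|u|^p\,d\mu+I_W(u)<\infty$. The functions in $\Np(X)$
vanishing outside $W$ form $\Np_0(W)$. The \emph{capacity} $\Cp(E)$ is the
infimum of $\|u\|_{\Np(X)}^p$ over all $u$ with $u\ge1$ on $E$, and ``q.e.''
means outside a set of capacity zero. The capacity is countably subadditive.
It is also outer, i.e.\ $\Cp(E)=\inf\{\Cp(G):G\supset E\text{ open}\}$, see
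\cite[Theorem~5.31]{BBbook}.

A set $W$ is \emph{finely open} if
\[
 \int_0^1\biggl(\frac{\operatorname{cap}_p(B(x,r)\setminus W,B(x,2r))}
 {\operatorname{cap}_p(B(x,r),B(x,2r))}\biggr)^{1/(p-1)}\frac{dr}{r}<\infty
 \quad\text{for all }x\in W,
\]
where $\operatorname{cap}_p$ is the variational capacity and the quotient is
read as $1$ if its denominator vanishes. These sets form the \emph{fine
topology}, which contains the metric one. Nonempty finely open sets have
positive capacity, and remain finely open when a set of capacity zero is
removed. Hence fine limits ignore such sets. Fine continuity always refers
to $\eR$-valued functions.

Let $W$ be finely open. Then $W$ is measurable, the capacities of the spaces
$W$ and $X$ have the same null sets in $W$ \cite[Proposition~4.2]{BBMaly},
and $g_u$ is unchanged by restriction to finely open subsets
\cite[Corollary~3.7]{BBnonopen}. We use the following standard facts freely,
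see \cite[Chapters~1 and~2]{BBbook}. The space $\Np(W)$ is a vector lattice.
Its members are finite q.e.\ and may be changed on sets of capacity zero, so
formulas defining them need only make sense q.e. For $u,v\in\Np(W)$ we have
$g_{u+v}\le g_u+g_v$ a.e., and
\begin{gather}
 g_u=g_v\quad\text{a.e.\ on }\{u=v\},\label{eq-local}\\
 u\le v\text{ a.e.}\quad\Longrightarrow\quad u\le v\text{ q.e.},
 \label{eq-aeqe}\\
 0\le u\le\phi\text{ q.e.\ for some }\phi\in\Np_0(W)
 \quad\Longrightarrow\quad u\in\Np_0(W).\label{eq-between}
\end{gather}

\begin{lem}[{\cite[Corollary~6.3]{BBbook}}]\label{lem-lsc}
Let $W$ be finely open. If $\{u_j\}_{j=1}^\infty$ is bounded in $\Np(W)$ and
$u_j\to u$ q.e., then $u\in\Np(W)$ and
$I_W(u)\le\liminf_{j\to\infty}I_W(u_j)$.
\end{lem}

If in addition all $u_j\in\Np_0(W)$, then $u\in\Np_0(W)$, by the same lemma
applied in~$X$.

We write $W\pSubset V$ if $\overline W$ is a compact subset of $V$ and some
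function in $\Np_0(V)$ equals $1$ on $W$. The space $\Nfl(V)\supset\Np(V)$
consists of the functions on $V$ which lie in $\Np(W)$ for every finely open
$W\pSubset V$. The next statement collects four results of
Bj\"orn--Bj\"orn--Latvala on these function spaces. Part~\ref{N-cont} is
\cite[Theorem~4.4]{BBLSob}, while \ref{N-pos}--\ref{N-zero} come from
Theorem~3.4, Proposition~4.5 and Theorem~7.2 in~\cite{BBLDir}, respectively.
(The quasi-Lindel\"of principle enters this note only through the proofs of
such background results.)

\begin{thm}\label{thm-Newton}
The following hold\/\textup{:}
\begin{enumerate}
\item\label{N-cont} Every $u\in\Nfl(V)$ is finite and finely continuous at
q.e.\ point of $V$.
\item\label{N-pos} There is $\eta\in\Np_0(V)$ with $0<\eta\le1$ in $V$.
\item\label{N-dense} Every nonnegative $\phi\in\Np_0(V)$ is a limit in
$\Np(X)$ of nonnegative functions $\phi_j\in\Np_0(W_j)$, with
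$W_j\pSubset V$ finely open.
\item\label{N-zero} A function $u\in\Np(V)$ lies in $\Np_0(V)$ exactly when
$\finelim_{V\ni y\to x}u(y)=0$ for q.e.\ $x\in\bdyp V$.
\end{enumerate}
\end{thm}

Note that $\mu(V)>0$, as otherwise $\eta$ would vanish a.e., and hence q.e.,
in $X$.

\section{Fine (super)minimizers and obstacle problems}\label{sect-obst}

\begin{deff}
We call $u\in\Nfl(V)$ a \emph{fine minimizer} if $I_W(u)\le I_W(u+\phi)$
whenever $W\pSubset V$ is finely open and $\phi\in\Np_0(W)$. If this is
required only for $\phi\ge0$, then $u$ is a \emph{fine superminimizer}.
\end{deff}

For $v\in\Np(V)$ and $\psi:V\to\eR$, the \emph{obstacle problem} asks for a
minimizer of $I_V$ in
\[
 \K_{\psi,v}=\{w\in\Np(V):w-v\in\Np_0(V)\text{ and }w\ge\psi\text{ q.e.}\}.
\]

\begin{thm}[{\cite[Theorem~4.2 and Corollary~4.3]{BBnonopen}}]
\label{thm-obst}
If $\K_{\psi,v}\ne\emptyset$, then $I_V$ has a minimizer $w$ in
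$\K_{\psi,v}$, unique up to sets of capacity zero. If $w'$ is a minimizer in
$\K_{\psi',v'}$, where $\psi\le\psi'$ q.e.\ and $(v-v')_+\in\Np_0(V)$, then
$w\le w'$ q.e.
\end{thm}

Let $Hv$ and $Kv$ denote minimizers in $\K_{-\infty,v}$ and $\K_{v,v}$,
respectively. By Theorem~\ref{thm-obst}, the operators $H$ and $K$ preserve
inequalities q.e. Moreover, $Hv\le Kv$ and $H(\pm v+c)=\pm Hv+c$ q.e.\ for
$c\in\R$.

By \eqref{eq-local} and Theorem~\ref{thm-Newton}\,\ref{N-dense}, a function
$u\in\Np(V)$ is a fine superminimizer if and only if
\begin{equation}\label{eq-test}
 I_V(u)\le I_V(u+\phi)\quad\text{for all nonnegative }\phi\in\Np_0(V),
\end{equation}
i.e.\ if and only if $u=Ku$ q.e. Hence $Kv$ and $\pm Hv$ are always fine
superminimizers, and
\begin{equation}\label{eq-Hu-le-u}
 Hu\le u\text{ q.e.}\quad\text{for every fine superminimizer }u\in\Np(V).
\end{equation}

\section{Decreasing limits of fine minimizers}\label{sect-limits}

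The following theorem is the core of the proof. Parts \ref{l-b}
and~\ref{l-c} also follow from \cite[Corollary~1.2]{BBLconv}, where the
method is different. In \ref{l-a} no lower bound on $h$ is needed, which is
why \eqref{eq-equal} holds for all $f$.

\begin{thm}\label{thm-limit}
Let $h_j\in\Np(V)$ be real-valued fine minimizers which decrease to
$h:V\to[-\infty,\infty)$, and let $w\in\Np(V)$.
\begin{enumerate}
\item\label{l-a} The function $h$ is finely continuous q.e. If $h\le w$
a.e., then $h\le w$ q.e.
\item\label{l-b} If $h-w$ is essentially bounded, then $h\in\Nfl(V)$.
\item\label{l-c} If $h\in\Nfl(V)$, then $h$ is a fine minimizer.
\end{enumerate}
\end{thm}

Each part is obtained by applying the next lemma to $h_j$ or $-h_j$.

\begin{lem}[Truncation inequality]\label{lem-trunc}
Let $u_j\in\Np(V)$ be fine superminimizers converging pointwise to
$u:V\to\eR$. Let $W\subset V$ be finely open, $v\in\Np(W)$ and
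$0\le\phi\in\Np_0(W)$. If $v\le u_j+\phi$ q.e.\ in $W$ for all $j$, then
\[
 \min\{u,v\}\in\Np(W)\quad\text{and}\quad I_W(\min\{u,v\})\le I_W(v).
\]
\end{lem}

\begin{proof}
By \eqref{eq-between}, $(v-u_j)_+\in\Np_0(W)\subset\Np_0(V)$. Inserting this
function into \eqref{eq-test} and using \eqref{eq-local} gives
$I_A(u_j)\le I_A(v)$, where $A=\{x\in W:u_j(x)<v(x)\}$. Adding
$I_{W\setminus A}(v)$ to both sides, we get
\[
 I_W(\min\{u_j,v\})\le I_W(v).
\]
As also $v-\phi\le\min\{u_j,v\}\le v$ q.e., these minima are bounded in
$\Np(W)$, and Lemma~\ref{lem-lsc} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-limit}]
\ref{l-a} Take $\eta$ from Theorem~\ref{thm-Newton}\,\ref{N-pos} and let
$k$ be a positive integer. Lemma~\ref{lem-trunc}, with $W=V$, $u_j=-h_j$,
$v=k\eta-h_1$ and $\phi=k\eta$, shows that
\[
 m_k:=\min\{h_1-h,k\eta\}=h_1+\min\{-h,v\}\in\Np(V).
\]
At q.e.\ point of $V$, the functions $h_1$, $\eta$ and all $m_k$ are finely
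continuous. At such a point $d:=(h_1-h)/\eta$ is finely continuous, since
all its truncations $\min\{d,k\}=m_k/\eta$ are. Hence so is $h=h_1-\eta d$.

If $h\le w$ a.e., then $m_k\ge\min\{h_1-w,k\eta\}$ a.e., and thus q.e.\ by
\eqref{eq-aeqe}. Letting $k\to\infty$ gives $h\le w$ q.e.

\ref{l-b} Suppose that $|h-w|\le M$ a.e. Then $h_j\ge w-M$ q.e.\ by
\eqref{eq-aeqe}, and $h\le w+M$ q.e.\ by~\ref{l-a}. Given a finely open
$W\pSubset V$, choose $0\le\phi\in\Np_0(V)$ with $\phi=2M$ on $W$.
Lemma~\ref{lem-trunc}, applied on $V$ with $u_j=h_j$ and $v=w-M+\phi$, shows
that $\min\{h,v\}\in\Np(V)$. This function equals $h$ q.e.\ in $W$, so
$h\in\Np(W)$.

\ref{l-c} Let $W\pSubset V$ be finely open and $0\le\phi\in\Np_0(W)$. Let
$(u_j,u,b)$ be either $(h_j,h,h)$ or $(-h_j,-h,-h_1)$. In both cases
$u,b\in\Np(W)$, $b\le u_j$ and $b\le u$. For $k\ge1$ put
\[
 s=\phi-\frac{u-b}{k},\quad v=u+\min\{s,ks\}\quad\text{and}\quad
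 A_k=\{x\in W:s(x)>0\}.
\]
Then $v\le u+ks=b+k\phi\le u_j+k\phi$ q.e.\ in $W$, and
Lemma~\ref{lem-trunc} yields $I_W(\min\{u,v\})\le I_W(v)$. We have
$v=u+s>u$ q.e.\ in $A_k$ and $v\le u$ q.e.\ in $W\setminus A_k$. By
\eqref{eq-local}, the integrals over $W\setminus A_k$ therefore cancel,
leaving $I_{A_k}(u)\le I_{A_k}(u+s)$. Hence
\[
 \|g_u\|_{L^p(A_k)}\le\|g_{u+\phi}\|_{L^p(A_k)}
 +\frac1k\|g_{u-b}\|_{L^p(W)}.
\]
As $k\to\infty$, the sets $A_k$ increase to $\{\phi>0\}$, up to a null set.
Thus
\begin{equation}\label{eq-onesided}
 I_{\{\phi>0\}}(u)\le I_{\{\phi>0\}}(u+\phi).
\end{equation}
For $\phi\in\Np_0(W)$ of arbitrary sign, apply \eqref{eq-onesided} to the
pairs $(h,\phi_+)$ and $(-h,\phi_-)$ and add. In view of \eqref{eq-local},
this gives $I_W(h)\le I_W(h+\phi)$.
\end{proof}

\section{Perron solutions and their equality}\label{sect-Perron}

The \emph{fine lsc- and usc-regularizations} of $u:V\to\eR$ are
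\[
 u_*(x)=\sup\{a\in\R:u\ge a\text{ q.e.\ in some fine neighbourhood of }x\}
 \quad\text{and}\quad u^*=-(-u)_*.
\]
Directly from the definition, $u_*$ is finely lower semicontinuous,
$u_*\le u^*$, and $u_*=u=u^*$ wherever $u$ is finely continuous. If $u\le v$
q.e., then $u_*\le v_*$ everywhere.

\begin{deff}[{\cite[Definition~5.1]{BBLPerron}}]\label{def-Perron}
Let $f:\bdyp V\to\eR$ and consider the condition
\begin{equation}\label{eq-bdy}
 \fineliminf_{V\ni y\to x}u(y)\ge f(x).
\end{equation}
A fine superminimizer $u\in\Np(V)$ belongs to $\UU_f$ if \eqref{eq-bdy}
holds for every $x\in\bdyp V$, and to $\UUt_f$ if it holds for q.e.\
$x\in\bdyp V$. The \emph{upper Perron solutions} are the pointwise infima
(with $\inf\emptyset=\infty$)
\[
 \uP f=\inf_{u\in\UU_f}u_*,\quad \uQ f=\inf_{u\in\UUt_f}u^*,\quad
 \uR f=\inf_{u\in\UU_f}u^*\quad\text{and}\quad \uS f=\inf_{u\in\UUt_f}u_*.
\]
\end{deff}

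Both $\uP f$ and $\uQ f$ lie between $\uS f$ and $\uR f$. We also let
$\F_f\supset\UUt_f$ be the class of \emph{all} $u\in\Np(V)$ satisfying
\eqref{eq-bdy} for q.e.\ $x\in\bdyp V$. It is closed under finite minima. If
$u\in\F_f$, then $Hu\in\UUt_f$, by Theorem~\ref{thm-Newton}\,\ref{N-zero}
applied to $Hu-u$.

When $\F_f=\emptyset$, all four solutions are identically $\infty$. The
first assertion of Theorem~\ref{thm-general} is therefore contained in the
following result.

\begin{thm}\label{thm-equal}
If $\F_f\ne\emptyset$, then there are $u_j\in\F_f$ and real-valued
representatives $h_j$ of $Hu_j$ which decrease to a function $h$ such that
\[
 \uP f=\uQ f=\uR f=\uS f=h\quad\text{q.e.\ in }V.
\]
All five functions are finely continuous q.e.\ in $V$.
\end{thm}

We first deal with the exceptional boundary sets. The argument is a
specialization of \cite[Proposition~4.8 and Lemma~6.3]{BBLPerron}.

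\begin{lem}\label{lem-R}
If $u\in\F_f$, then $\uR f\le Hu$ q.e.\ in $V$.
\end{lem}

\begin{proof}
Since $Hu\in\F_f$, we may assume that $u=Hu$. Let $E\subset\bdyp V$ be the
set where \eqref{eq-bdy} fails. As $\Cp(E)=0$ and $\Cp$ is outer, there are
$\psi_i\ge0$ with $\|\psi_i\|_{\Np(X)}<2^{-i}$ and $\psi_i\ge1$ in an open
set containing $E$. Then $\psi=\sum_{i=1}^\infty\psi_i$ belongs to $\Np(X)$,
by Lemma~\ref{lem-lsc}, and tends to $\infty$ at every point of $E$. Put
\[
 v_j=\max\{u,-j\}+\psi/j\quad\text{and}\quad w_j=Kv_j.
\]
Now $v_j$ satisfies \eqref{eq-bdy} at every $x\in\bdyp V$, and $w_j\ge v_j$
q.e. So $w_j\in\UU_f$ and $\uR f\le w_j^*=w_j$ q.e.

The functions $v_j$ decrease q.e.\ to $u$, and hence the $w_j$ decrease
q.e.\ to some $w$. Moreover, $u\le v_j\le w_j\le w_1$ q.e.\ and
\[
 \|g_{w_j}\|_{L^p(V)}\le\|g_{v_j}\|_{L^p(V)}
 \le\|g_u\|_{L^p(V)}+\frac1j\|g_\psi\|_{L^p(V)}.
\]
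Lemma~\ref{lem-lsc}, applied to $w_j$ and to $w_j-v_j\in\Np_0(V)$, gives
$I_V(w)\le I_V(u)$ and $w-u\in\Np_0(V)$. Since $u=Hu$, uniqueness shows that
$w=u$ q.e. Thus $\uR f\le u$ q.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-equal}]
Let
\[
 J(u)=\int_V\arctan u\,d\mu\quad\text{and}\quad m=\inf_{u\in\F_f}J(Hu),
\]
and choose $u_j\in\F_f$ with $J(Hu_j)\to m$. Since $H$ preserves order, we
may replace $u_j$ by $\min\{u_1,\dots,u_j\}$. After a change on a set of
capacity zero, the fine minimizers $h_j=Hu_j$ are then real-valued and
decrease everywhere to some $h$. By dominated convergence, $J(h)=m$.

Let $u\in\UUt_f$. Then $\min\{u,u_j\}\in\F_f$, and by \eqref{eq-Hu-le-u},
\[
 H\min\{u,u_j\}\le\min\{Hu,h_j\}\le\min\{u,h_j\}\quad\text{q.e.}
\]
Hence $J(\min\{u,h_j\})\ge m$, and in the limit $J(\min\{u,h\})\ge J(h)$.
This forces $h\le u$ a.e. By Theorem~\ref{thm-limit}\,\ref{l-a}, $h\le u$
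q.e., so that $h_*\le u_*$ \emph{everywhere}. Taking the infimum over $u$
gives $h_*\le\uS f$.

Again by Theorem~\ref{thm-limit}\,\ref{l-a}, $h$ is finely continuous q.e.
Together with Lemma~\ref{lem-R}, this yields
\[
 h=h_*\le\uS f\le\uR f\le\inf_j h_j=h\quad\text{q.e.\ in }V.
\]
So all four solutions equal $h$ q.e. They are finely continuous q.e.\
because $h$ is, and sets of capacity zero are finely closed.
\end{proof}

\section{The minimizing property of Perron solutions}\label{sect-min}

To handle condition~\ref{m-c} in Theorem~\ref{thm-general}, we need a
comparison lemma. It plays the role of \cite[Theorem~6.2]{BBLPerron}.

\begin{lem}\label{lem-comp}
If $u\in\F_f$ and $-v\in\F_{-f}$, then $Hv\le Hu$ q.e.\ in $V$.
\end{lem}

\begin{proof}
For $k\ge1$, let $f_k$ be $f$ truncated at the levels $\pm k$. For q.e.\
$x\in\bdyp V$,
\[
 \finelimsup_{V\ni y\to x}\min\{v(y),k\}\le f_k(x)
 \le\fineliminf_{V\ni y\to x}\max\{u(y),-k\}.
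\]
As $f_k(x)$ is finite, $z_k:=(\min\{v,k\}-\max\{u,-k\})_+$ has fine limit
$0$ at these points. Thus $z_k\in\Np_0(V)$, by
Theorem~\ref{thm-Newton}\,\ref{N-zero}. Moreover, $z_k$ increases q.e.\ to
$(v-u)_+$ and $g_{z_k}\le g_u+g_v$ a.e. Lemma~\ref{lem-lsc} gives
$(v-u)_+\in\Np_0(V)$, and Theorem~\ref{thm-obst} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Only the minimizing property remains. In cases \ref{m-a} and~\ref{m-b},
$\uQ f$ is finite a.e., while in case~\ref{m-c}, $u+M\in\F_f$. So
$\F_f\ne\emptyset$, and we can take $u_j$, $h_j$ and $h$ from
Theorem~\ref{thm-equal}. It suffices to show that $h$ is a fine minimizer.

In case~\ref{m-a} this is Theorem~\ref{thm-limit}\,\ref{l-c}.
Case~\ref{m-b} reduces to case~\ref{m-a} by
Theorem~\ref{thm-limit}\,\ref{l-b}. In case~\ref{m-c} we have
$-(u-M)\in\F_{-f}$, so Lemma~\ref{lem-comp} gives $Hu-M\le h_j$ q.e.\ for
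all $j$. Together with Lemma~\ref{lem-R} for $u+M$, this shows that
\begin{equation}\label{eq-M}
 Hu-M\le h=\uR f\le Hu+M\quad\text{q.e.\ in }V.
\end{equation}
Hence \ref{m-b} holds with $Hu$ in place of $u$.
\end{proof}

\begin{remark}
Theorem~6.4 in~\cite{BBLPerron} contains two further assertions, valid
everywhere in $V$. The first is that the four upper solutions have the same
fine lsc-regularization, which is immediate from \eqref{eq-equal}. The
second is that the lower solution $\lQ f:=-\uQ(-f)$ satisfies
\[
 \lQ f\le(\lQ f)_*\le(\uQ f)_*\le\uS f.
\]
Here the first inequality holds because $\lQ f=\sup\{v_*:-v\in\UUt_{-f}\}$
is finely lower semicontinuous. If $u\in\UUt_f$ and $-v\in\UUt_{-f}$, then
$v\le Hv\le Hu\le u$ q.e., by \eqref{eq-Hu-le-u} and Lemma~\ref{lem-comp}.
So $v_*\le u^*$ everywhere, whence $\lQ f\le\uQ f$ and the second inequality
follows. Finally, $\uQ f\le u^*=u$ q.e.\ for each $u\in\UUt_f$, so that
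$(\uQ f)_*\le u_*$, which gives the third.
\end{remark}

\begin{remark}
If $f$ is q.e.\ the fine boundary limit of some $u\in\Np(V)$, then
\eqref{eq-M} with $M=0$, applied to $\pm f$, shows that all upper and lower
Perron solutions equal $Hu$ q.e. This recovers the resolutivity of Sobolev
data in \cite[Theorem~1.2\,(a)]{BBLPerron}. Part~(b) of that theorem, on
uniformly continuous data, rests on a separate regularity result
from~\cite{BBLDir} and is not revisited here.
\end{remark}

\end{document}
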